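\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\conc}{{}^\frown\!}
\newcommand{\gb}{{\mathfrak b}}
\newcommand{\gc}{{\mathfrak c}}
\newcommand{\gf}{{\mathfrak f}}
\newcommand{\frakg}{{\mathfrak g}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\infs}{[\omega]^{\aleph_0}}

\begin{document}

\title{Bounding groupwise density without a base tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 03E17; Secondary 03E05}

\begin{abstract}
We give a short, self-contained proof of Shelah's inequality
$\frakg\le\gb^+$ and of its version for groupwise dense ideals.
\end{abstract}

\maketitle

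\section{Introduction}

This note concerns a theorem of Shelah \cite{Sh08} which bounds the groupwise
density number $\frakg$ in terms of the unbounded number $\gb$. Background on
both cardinals can be found in Blass \cite{Bl10}, but we shall need only their
definitions.

\begin{definition}
A family $F\subseteq{}^\omega\omega$ is {\em unbounded\/} if for each
$g\in{}^\omega\omega$ some $f\in F$ satisfies $g(k)<f(k)$ for infinitely many
$k$. The least size of such a family is $\gb$.
\end{definition}

The second cardinal goes back to Blass and Laflamme \cite{BlLa89}.

\begin{definition}
\begin{enumerate}
\item[(a)] A family $\cA\subseteq\infs$ is {\em groupwise dense\/} if it is
closed under infinite subsets and, for any natural numbers
$m_0<m_1<\cdots$, it contains a union of infinitely many of the intervals
$[m_i,m_{i+1})$.
\item[(b)] $\frakg$ is the least number of groupwise dense families such that
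no infinite set is almost contained in a member of each of them.
\end{enumerate}
\end{definition}

Shelah's theorem says that $\frakg\le\gb^+$. The bound cannot be lowered to
$\gb$; see, e.g., Mildenberger and Shelah \cite{MiSh07}. The proof in
\cite{Sh08}, the only earlier one known to us, rests on a form of the base
tree theorem of Balcar, Pelant and Simon \cite{BPS80}. A tree of almost
disjoint families is built by a recursion of length $\gb$, its limit levels
are analysed, and a perfect subtree is extracted so that a given set meets
continuum many nodes of one level. The usual proof of the base tree theorem
(see Balcar, Doucha and Hru\v s\'ak \cite{BDH15}) also needs a transfinite
sequence of families refining one another.

We show that this construction can be left out. We take $\gb$ almost disjoint
families, chosen independently of one another, and let $\sigma(B)$ list their
members almost containing $B$, stopping at the first family which has no such
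member. Shrinking $B$ can only extend $\sigma(B)$, and Theorem \ref{main} then
comes down to counting initial segments. In addition, a pigeonhole count
(Lemma \ref{maps}) replaces the interleaved partitions and the thinning of
index sets in \cite{Sh08}.

We keep Shelah's general plan: collapse intervals to points in $\gb$ ways,
make continuum many distinct choices, and count, using an ultrafilter in the
case of ideals. A related counting criterion is in Mildenberger, Shelah and
Tsaban \cite[Lemma 5.1]{MST06}. Lemma \ref{maps} is a variant of the familiar
description of $\gb$ by interval partitions \cite[Section 2]{Bl10}. The map
$\sigma$ is modelled on the way sets are assigned nodes, relative to a
splitting family, in Shelah \cite{Sh11} and in Mildenberger, Raghavan and
Stepr\=ans \cite{MRS14}. The binary splitting argument in Lemma \ref{sigma} is
the classical one from the base tree theorem. No result of these papers is
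assumed below.
\medskip

\noindent{\bf Notation}: We write $\gc=2^{\aleph_0}$. The letters $A,B,C$
stand for infinite subsets of $\omega$. We say that $B$ is {\em almost
contained\/} in $A$, written $B\subseteq^*A$, if $B\setminus A$ is finite. A
family is {\em almost disjoint\/} if any two distinct members have finite
intersection. For sequences, $s\trianglelefteq t$ means that $s$ is an initial
segment of $t$, possibly $t$ itself.

\section{The proof}

\begin{lemma}
\label{maps}
There are nondecreasing finite-to-one maps $\pi_\alpha:\omega\to\omega$, for
$\alpha<\gb$, such that whenever $m_0<m_1<\cdots$, some $\alpha<\gb$ satisfies
$\pi_\alpha(m_i)=\pi_\alpha(m_{i+1})$ for infinitely many $i$.
\end{lemma}

\begin{proof}
Take an unbounded family $\{f_\alpha:\alpha<\gb\}$ of strictly increasing
functions. The maps $\pi_\alpha(n)=\min\{k:n\le f_\alpha(k)\}$ are
nondecreasing and finite-to-one. Given $m_0<m_1<\cdots$, choose $\alpha$ with
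$m_{2k}<f_\alpha(k)$ for infinitely many $k$. For each such $k$,
\[0\le\pi_\alpha(m_0)\le\pi_\alpha(m_1)\le\cdots\le\pi_\alpha(m_{2k})\le k,\]
so $\pi_\alpha(m_i)=\pi_\alpha(m_{i+1})$ for at least $k$ values of $i$.
\end{proof}

Fix such maps for the rest of the note.

\begin{lemma}
\label{sigma}
One can assign to every $B\in\infs$ a sequence $\sigma(B)$ of length less than
$\gb$ so that:
\begin{enumerate}
\item[(a)] if $C\subseteq^*B$, then $\sigma(B)\trianglelefteq\sigma(C)$;
\item[(b)] $\sigma$ takes $\gc$ values on the infinite subsets of each $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\alpha<\gb$, let $\cM_\alpha$ be maximal among the almost disjoint
families of infinite sets on which $\pi_\alpha$ is one-to-one. Every infinite
set has an infinite subset on which $\pi_\alpha$ is one-to-one, and hence has
infinite intersection with a member of $\cM_\alpha$.

By Lemma \ref{maps}, applied to the increasing enumeration of $B$, there is
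$\alpha<\gb$ such that no member of $\cM_\alpha$ almost contains $B$. Take the
least such $\alpha$. Let $\sigma(B)$ be the sequence of length $\alpha$ whose
$\gamma$-th term is the unique member of $\cM_\gamma$ almost containing $B$.
Clause (a) is immediate.

For (b), we first note that every $C$ has two infinite subsets whose sequences
are $\trianglelefteq$-incomparable. Indeed, let $\alpha$ be the length of
$\sigma(C)$, and take $A_0\in\cM_\alpha$ with $C\cap A_0$ infinite. Since
$C\setminus A_0$ is infinite too, there is another $A_1\in\cM_\alpha$ with
$C\cap A_1$ infinite. Then $\sigma(C\cap A_i)$ extends
$\sigma(C)\conc\langle A_i\rangle$ for $i=0,1$.

So, starting with $B_{\langle\rangle}=B$, we can choose for each finite binary
sequence $s$ infinite sets
$B_{s\conc\langle0\rangle},B_{s\conc\langle1\rangle}\subseteq B_s$ whose
sequences are incomparable. For $x\in{}^\omega2$, form $B_x\subseteq B$ by
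picking a new point from each $B_{x\restriction n}$ in turn. Then
$B_x\subseteq^*B_{x\restriction n}$ for all $n$, so by (a) the sequences
$\sigma(B_x)$ are pairwise distinct.
\end{proof}

\begin{theorem}[Shelah]
\label{main}
$\frakg\le\gb^+$.
\end{theorem}

\begin{proof}
For each $B$ the family $\{A:B\not\subseteq^*A\}$ is groupwise dense: it
contains the union of the even-numbered intervals or the union of the
odd-numbered ones. Thus $\frakg\le\gc$, and we may assume $\gb^+\le\gc$.

List $\infs\times\gb^+$ as $\langle(B_\xi,\beta_\xi):\xi<\gc\rangle$. By Lemma
\ref{sigma}(b) we can choose infinite sets $C_\xi\subseteq B_\xi$, one after
another, so that the sequences $\sigma(C_\xi)$ are pairwise distinct. For
$\beta<\gb^+$ put
\[\cA_\beta=\big\{A\in\infs:\pi_\alpha[A]\subseteq C_\xi\text{ for some }
\alpha<\gb\text{ and some }\xi<\gc\text{ with }\beta_\xi=\beta\big\}.\]

We check that $\cA_\beta$ is groupwise dense. It is closed under infinite
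subsets. Given $m_0<m_1<\cdots$, Lemma \ref{maps} provides a map $\pi_\alpha$
which is constant on each of infinitely many intervals $[m_i,m_{i+1})$. The
set $B$ of these constant values is infinite, as $\pi_\alpha$ is
finite-to-one. Take $\xi$ with $(B_\xi,\beta_\xi)=(B,\beta)$. Then
$\pi_\alpha$ maps infinitely many of the intervals into $C_\xi$, and their
union is in $\cA_\beta$.

Now let $B$ be any infinite set. If $B\subseteq^*A\in\cA_\beta$, with
witnesses $\alpha$ and $\xi$, then $\pi_\alpha[B]$ is infinite and almost
contained in $C_\xi$. By Lemma \ref{sigma}(a),
\[\sigma(C_\xi)\trianglelefteq\sigma(\pi_\alpha[B]).\]
The sequences $\sigma(\pi_\alpha[B])$, for $\alpha<\gb$, have at most $\gb$
initial segments altogether. Since $\sigma(C_\xi)$ determines $\xi$, and
$\beta=\beta_\xi$, at most $\gb$ of the $\gb^+$ families $\cA_\beta$ have a
member almost containing $B$.
\end{proof}

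The same families give the version for ideals, also proved in \cite{Sh08}.

\begin{definition}
A proper ideal on $\omega$ containing all finite sets is {\em groupwise
dense\/} if its infinite members form a groupwise dense family. The least
number of such ideals with no common infinite member is $\frakg_\gf$.
\end{definition}

\begin{observation}
\label{easy}
$\frakg_\gf\le\gc$.
\end{observation}

\begin{proof}
For each $B$ take a nonprincipal ultrafilter containing $B$. Its dual ideal
omits $B$, and is groupwise dense by the argument with even and odd intervals.
\end{proof}

\begin{theorem}[Shelah]
$\frakg_\gf\le\gb^+$.
\end{theorem}

\begin{proof}
By Observation \ref{easy} we may assume $\gb^+\le\gc$ and use the objects
built for Theorem \ref{main}. Let $\cI_\beta$ be the ideal, possibly improper,
generated by $\cA_\beta$ and the finite sets.

Let $D$ be a nonprincipal ultrafilter on $\omega$. For $A,A'\in D$, both
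$\sigma(\pi_\alpha[A])$ and $\sigma(\pi_\alpha[A'])$ are initial segments of
$\sigma(\pi_\alpha[A\cap A'])$. Hence each $\alpha$ contributes at most one
sequence of each length to
\[S=\big\{s:s\trianglelefteq\sigma(\pi_\alpha[A])\text{ for some }\alpha<\gb
\text{ and }A\in D\big\},\]
and so $|S|\le\gb$. If $D$ meets $\cI_\beta$, then $D$ contains a member of
$\cA_\beta$, so $\sigma(C_\xi)\in S$ for some $\xi$ with $\beta_\xi=\beta$.
Therefore $D$ meets $\cI_\beta$ for at most $\gb$ values of $\beta$.

Every infinite set belongs to some such $D$, and hence to $\cI_\beta$ for at
most $\gb$ values of $\beta$. In particular, $\gb^+$ indices remain after we
discard those with $\omega\in\cI_\beta$. The remaining ideals are proper and
groupwise dense, and they have no common infinite member.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BDH15}
Bohuslav Balcar, Michal Doucha and Michael Hru\v s\'ak.
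\newblock Base tree property.
\newblock {\em Order}, 32:69--81, 2015.
\newblock arXiv:1211.3350.

\bibitem{BPS80}
Bohuslav Balcar, Jan Pelant and Petr Simon.
\newblock The space of ultrafilters on $N$ covered by nowhere dense sets.
\newblock {\em Fund. Math.}, 110:11--24, 1980.

\bibitem{Bl10}
Andreas Blass.
\newblock Combinatorial cardinal characteristics of the continuum.
\newblock In {\em Handbook of Set Theory}, pages 395--489. Springer, 2010.

\bibitem{BlLa89}
Andreas Blass and Claude Laflamme.
\newblock Consistency results about filters and the number of inequivalent
growth types.
\newblock {\em J. Symbolic Logic}, 54:50--56, 1989.

\bibitem{MRS14}
Heike Mildenberger, Dilip Raghavan and Juris Stepr\=ans.
\newblock Splitting families and complete separability.
\newblock {\em Canad. Math. Bull.}, 57:119--124, 2014.
\newblock arXiv:1204.1810.

\bibitem{MiSh07}
Heike Mildenberger and Saharon Shelah.
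\newblock Increasing the groupwise density number by c.c.c.\ forcing.
\newblock {\em Ann. Pure Appl. Logic}, 149:7--13, 2007.

\bibitem{MST06}
Heike Mildenberger, Saharon Shelah and Boaz Tsaban.
\newblock Covering the Baire space by families which are not finitely
dominating.
\newblock {\em Ann. Pure Appl. Logic}, 140:60--71, 2006.
\newblock arXiv:math/0407487.

\bibitem{Sh08}
Saharon Shelah.
\newblock Groupwise density cannot be much bigger than the unbounded number.
\newblock {\em Math. Logic Quart.}, 54:340--344, 2008.
\newblock arXiv:math/0612353.

\bibitem{Sh11}
Saharon Shelah.
\newblock MAD saturated families and SANE player.
\newblock {\em Canad. J. Math.}, 63:1416--1435, 2011.
\newblock arXiv:0904.0816.

\end{thebibliography}

\end{document}
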